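\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\R}{{\bf R}}
\newcommand{\RT}{{\bf R}^2}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Mf}{{\mathfrak M}}
\newcommand{\Df}{{\mathfrak D}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\HY}{{\mathbb H}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\tF}{\widetilde F}
\newcommand{\n}{{\bf n}}
\newcommand{\CRT}{\operatorname{Conv}(\RT)}
\newcommand{\KRT}{{\mathcal K}(\RT)}
\newcommand{\HPL}{{\mathcal H}{\mathcal P}(\RT)}
\newcommand{\dist}{\operatorname{dist}}
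\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bx}{\hfill$\blacksquare$\medskip}
\newcommand{\rbx}{\hfill$\blacktriangleleft$}

\begin{document}

\begin{center}
{\bf A Short Proof of the Existence Criteria for Lipschitz Selections in $\RT$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $F$ map a pseudometric space into the closed convex subsets of the plane.
We give a short self-contained proof of P.~Shvartsman's criteria for $F$ to
admit a Lipschitz selection. The selection is obtained by solving two scalar
problems and shifting the result along a diagonal. One linear inequality shows
both that the shifted mapping is a selection and that it is Lipschitz. The
constants $5$ and $5\cdot10^5$ in the criteria become $4$ and $250$. The
necessity part of one criterion is false as printed, and we prove a corrected
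version.
\end{abstract}

\tableofcontents

\section{Introduction.}

Let $\Mf=(\Mc,\rho)$ be a pseudometric space, in which distinct points may lie
at distance $0$ or $+\infty$. The plane carries the norm
$\|a\|=\max\{|a_1|,|a_2|\}$, with unit ball $Q_0=[-1,1]^2$, and $\dist$ refers
to this norm. We write $\CRT$, $\KRT$ and $\HPL$ for the families of non-empty
closed convex sets, of non-empty compact convex sets, and of closed
half-planes.

An {\it $L$-selection} of $F:\Mc\to\CRT$ is a mapping $f:\Mc\to\RT$ such that
$$
f(x)\in F(x)\quad\text{and}\quad\|f(x)-f(y)\|\le L\rho(x,y)
\qquad\text{for all } x,y\in\Mc .
$$
Let $|F|_\Mf$ be the infimum of those $L$ for which an $L$-selection exists,
where $\inf\emptyset=+\infty$.

\begin{problem}\label{PR}
Express $|F|_\Mf$, up to an absolute factor, through $\rho$ and the geometry
of the sets $F(x)$.
\end{problem}

This question arose in connection with Whitney's extension problem.
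Shvartsman \cite{S02} proved that, for compact values, $|F|_\Mf$ is controlled
by the restrictions of $F$ to four-point sets, and he gave a second proof in
\cite{S22}. Fefferman and Shvartsman \cite{FS18} established such a
{\it Finiteness Principle} in every dimension. The main results of \cite{S23}
are two explicit solutions to Problem \ref{PR}, whose proofs are divided
between \cite{S23} and \cite{S20}. We prove these results from first
principles, together with the theorems on which they rest. We do not discuss
the algorithms of \cite{S23}.

\medskip
We begin with half-planes. Let
\begin{equation}\label{HP}
F(x)=\{a\in\RT:\ip{a,\n(x)}+\alpha(x)\le0\},
\end{equation}
where $\n(x)=(n_1(x),n_2(x))$ is a Euclidean unit vector and
$\alpha(x)\in\R$. The number
$$
\Delta(x,x')=|n_1(x)n_2(x')-n_2(x)n_1(x')|
$$
is the sine of the angle between the lines $\partial F(x)$ and
$\partial F(x')$. When it is positive, these lines meet at a point
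$w(x,x')=(w_1(x,x'),w_2(x,x'))$. {\it Throughout the paper,
$\{i,j\}=\{1,2\}$.} Put
\begin{equation}\label{DI}
\delta_i(x,x')=\frac{|n_j(x)|\,\rho(x,x')}{\Delta(x,x')},\qquad
D_i[x,x';y,y']=\delta_i(x,x')+\delta_i(y,y')+\rho(x,y),
\end{equation}
$$
\Df[x,x';y,y']=\frac{\rho(x,x')}{\Delta(x,x')}
+\frac{\rho(y,y')}{\Delta(y,y')}+\diam_\rho\{x,x',y,y'\}.
$$
Here $0/0=0$ and $c/0=+\infty$ for $c>0$. We also set
$\dist(\emptyset,\cdot)=0$. For $\lambda\ge0$, consider three conditions.

\medskip
($\bigstar1$) If $\n(y)=-\n(x)$, then
$\alpha(x)+\alpha(y)\le\lambda\rho(x,y)$.

\smallskip
($\bigstar2$) For $i=1,2$, if $\Delta(x,x')>0$, $\Delta(y,y')>0$ and
$$
n_j(x)n_j(x')\le0,\quad n_i(x)+n_i(x')\le0,\qquad
n_j(y)n_j(y')\le0,\quad n_i(y)+n_i(y')\ge0,
$$
then $w_i(x,x')-w_i(y,y')\le\lambda D_i[x,x';y,y']$.

\smallskip
($\bigstar3$)
$\dist(F(x)\cap F(x'),F(y)\cap F(y'))\le\lambda\,\Df[x,x';y,y']$ for all
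$x,x',y,y'\in\Mc$.

\medskip
In each criterion below, $\inf\lambda$ is taken over the constants for which
the stated condition holds. The two-sided estimate therefore includes the
assertion that a Lipschitz selection exists if and only if there is such a
constant. For unbounded values we need the following assumption, taken from
\cite{S23}.

\begin{condition}\label{CND}
Either {\rm(a)} $\Mc$ is finite, or {\rm(b)} the set
$\bigcap_{k=1}^N\{F(x_k)+rQ_0\}$ is non-empty and bounded for some $r\ge0$
and $x_1,\dots,x_N\in\Mc$. If $\rho$ takes the value $+\infty$, this is
required on each class of points at finite mutual distance.
\end{condition}

Clearly (b) holds for compact values. It also holds for half-planes in
{\it general position}, meaning that $0$ is an interior point of the convex
hull of finitely many of the vectors $\n(x)$.

\begin{theorem}[cf.\ {\cite[Theorems 1.4, 1.6]{S23}}]\label{T-HP}
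Let $F:\Mc\to\HPL$ satisfy Condition \ref{CND}.

\smallskip
{\rm(i)} For conditions $(\bigstar1)$ and $(\bigstar2)$ taken together,
$\frac1{\sqrt2}\inf\lambda\le|F|_\Mf\le4\inf\lambda$.

\smallskip
{\rm(ii)} For condition $(\bigstar3)$,
$\frac1{\sqrt2}\inf\lambda\le|F|_\Mf\le250\inf\lambda$.
\end{theorem}

Now let $G:\Mc\to\CRT$, and for each $x$ fix any family $\HY(x)\subset\HPL$
whose intersection is $G(x)$. As in \cite{S23}, put
\begin{equation}\label{LIFT}
\tM=\{(x,H):x\in\Mc,\ H\in\HY(x)\},\qquad \tF(x,H)=H,
\end{equation}
and let the distance between $(x,H)$ and $(y,H')$ be $\rho(x,y)$. Thus
($\bigstar2$) or ($\bigstar3$) for $\tF$ is a condition on four points of
$\Mc$, not necessarily distinct, and on four half-planes chosen independently
from their families. Here is the main theorem.

\begin{theorem}[cf.\ {\cite[Theorems 1.7, 1.8]{S23}}]\label{T-MAIN}
Let $G:\Mc\to\KRT$.

\smallskip
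{\rm(i)} For the condition that $\dist(G(x),G(y))\le\lambda\rho(x,y)$ for all
$x,y\in\Mc$ and that $\tF$ satisfies $(\bigstar2)$,
$$
\tfrac1{\sqrt2}\inf\lambda\le|G|_\Mf\le4\inf\lambda .
$$

{\rm(ii)} For the condition that $\tF$ satisfies $(\bigstar3)$,
$$
\tfrac1{\sqrt2}\inf\lambda\le|G|_\Mf\le250\inf\lambda .
$$
\end{theorem}

The upper constants were previously $5$ in (i), see \cite{S23}, and
$5\cdot10^5$ in (ii), see \cite{S20}.

\begin{remark}\label{R-COR}{\em
Our statements differ from those of \cite{S23} at two points, where the
printed statements fail.

\smallskip
(i) In \cite{S20,S23} the factor $|n_j(x)|$ in \eqref{DI} is replaced by
$\min\{|n_j(x)|,|n_j(x')|\}$. That condition is stronger than our
($\bigstar2$), so the printed sufficiency statements follow from ours. But it
is not necessary. Take $\Mc=\{-1,0,1\}\subset\R$ and
$$
F(-1)=\{a_1\le-1\},\qquad F(0)=\{a_2\le0\},\qquad F(1)=\{a_1\ge1\}.
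$$
Then $f(t)=(t,0)$ is a $1$-selection. For $i=1$, $x=y=0$, $x'=1$ and $y'=-1$,
the sign conditions hold and $w_1(x,x')-w_1(y,y')=2$, while the version of
$D_1$ with minima equals $0$. The same example applies to $G(t)=\{(t,0)\}$
with its supporting half-planes. Remark \ref{R-ORD} gives another repair,
which keeps the printed formulae and constants.

\smallskip
(ii) The last sentence of Condition \ref{CND} is not in \cite{S23}. It is
automatic when $\rho$ is finite or the values are compact, but it cannot be
dropped. Take $\rho\equiv0$ on $\{1,2,\dots\}$ and $F(k)=\{a_1\ge k\}$.
Adjoin, at infinite distance, three points at mutual distance $0$ whose
half-planes intersect in a triangle. Every finite restriction has a
$0$-selection, yet there is no Lipschitz selection.\rbx}
\end{remark}

The same argument gives the criteria for arbitrary closed convex values. Let
${\mathcal H}[S]$, the {\it rectangular hull} of $S\subset\RT$, be the product
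of the two coordinate projections of $S$. Put
$$
\Wc_F[x,x',x'':\mu]={\mathcal H}\big[\{F(x')+\mu\rho(x,x')Q_0\}\cap
\{F(x'')+\mu\rho(x,x'')Q_0\}\big]
$$
and $\Rc_F[x,x':\mu]=\Wc_F[x,x,x':\mu]$.

\begin{theorem}[cf.\ {\cite[Theorems 3.2, 1.10, 5.2]{S23}}]\label{T-RC}
Let $F:\Mc\to\CRT$ satisfy Condition \ref{CND}, and let $\lambda,\mu\ge0$.

\smallskip
{\rm(i)} If
$\Wc_F[x,x',x'':\mu]\cap\{\Wc_F[y,y',y'':\mu]+\lambda\rho(x,y)Q_0\}
\ne\emptyset$ for all $x,x',x'',y,y',y''$, then $F$ has a
$(2\lambda+\mu)$-selection.

\smallskip
{\rm(ii)} If
$\Rc_F[x,x':\lambda]\cap\{\Rc_F[y,y':\lambda]+\lambda\rho(x,y)Q_0\}
\ne\emptyset$ for all $x,x',y,y'$, then $F$ has a $4\lambda$-selection.

\smallskip
{\rm(iii)} If the restriction of $F$ to every set of at most four points has a
$\lambda$-selection, then $F$ has a $3\lambda$-selection.

\smallskip
Conversely, if $F$ has a $\lambda$-selection, all three hypotheses hold with
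$\mu=\lambda$.
\end{theorem}

Let us describe the proof and its debts. The outline is Shvartsman's
\cite{S02,S23}: enlarge the sets, select from rectangular hulls one coordinate
at a time, and move the resulting point into the enlarged sets along a
diagonal. In \cite{S23} the move is a metric projection. Its Lipschitz
estimate takes up Section~4 of that paper, which approximates the sets by two
half-planes and goes through the possible positions of their normals. The
later paper \cite{S25} again devotes two sections to Theorem \ref{T-RC}(i).
The proof of the Finiteness Principle in \cite{S22} uses Helly's theorem and
estimates for neighborhoods of intersections, and leads to the constant $15$.

What is new here is that we work with the amounts by which the individual
linear constraints are violated. Fourier--Motzkin elimination
\cite[\S12.2]{Sch} relates these amounts by inequality \eqref{KEY}, and that
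inequality does all the work. We need no Helly theorem, no properties of metric
projections, and no case analysis of angles. The space \eqref{LIFT}, the
deduction of Theorem \ref{T-RC}(iii) from (i), and the plan of deriving the
second criterion from the first through the Finiteness Principle all come from
\cite{S20,S23}. Corollary \ref{C-TWO} sharpens the argument of
\cite[Proposition 5.1]{S23}.

Section 2 contains two standard lemmas, Section 3 the construction, and
Section 4 the proofs of the three theorems.

\section{Notation and preliminaries.}

\subsection{Background notation and selections on the line.}

We agree that $c\cdot\infty=\infty$ for $c\ge0$, and that
$S+\infty Q_0=\RT$ for $S\ne\emptyset$. Then an infinite distance imposes no
restriction, and selections can be built separately on each class of points at
finite mutual distance. So we assume from now on that $\rho$ is finite.

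For the half-planes \eqref{HP}, put
$\nu(z)=|n_1(z)|+|n_2(z)|\in[1,\sqrt2]$ and
$$
m(z)=\frac{\n(z)}{\nu(z)},\qquad
\ell_z(a)=\frac{\ip{a,\n(z)}+\alpha(z)}{\nu(z)} .
$$
Then
\begin{equation}\label{NORM}
F(z)=\{\ell_z\le0\},\qquad |m_1(z)|+|m_2(z)|=1,\qquad
|\ell_z(a)-\ell_z(b)|\le\|a-b\| .
\end{equation}

Call two sets $I,I'\subset\R$ {\it $r$-close} if $|t-t'|\le r$ for some
$t\in I$ and $t'\in I'$. The next lemma is a form of McShane's extension
formula \cite{McS}.

\begin{lemma}\label{L-1D}
Let $x_1,\dots,x_N\in\Mc$, with repetitions allowed, and let
$I_1,\dots,I_N$ be closed intervals, possibly unbounded. If $I_k$ and $I_l$
are $\lambda\rho(x_k,x_l)$-close for all $k,l$, then some
$\lambda$-Lipschitz function $h:\Mc\to\R$ satisfies $h(x_k)\in I_k$ for all
$k$.
\end{lemma}

{\it Proof.} Choose a real $c$ with $c\le\sup I_k$ for all $k$, and put
$$
h(x)=\max\big\{c,\ \max_l\,(\inf I_l-\lambda\rho(x,x_l))\big\}.
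$$
This function is finite and $\lambda$-Lipschitz, and $h(x_k)\ge\inf I_k$. The
hypothesis gives $h(x_k)\le\sup I_k$.\bx

Taking one-point intervals in each coordinate, we see that a
$\lambda$-Lipschitz mapping from a finite subset of $\Mc$ into $\RT$ extends
to $\Mc$ with the same constant.

\subsection{Reduction to finitely many half-planes.}

\begin{lemma}\label{L-FIN}
Let $G:\Mc\to\CRT$ satisfy Condition \ref{CND}{\rm(b)}, and define $\tF$ by
\eqref{LIFT}. If $\tF|_S$ has an $L$-selection for every finite
$S\subset\tM$, then $G$ has an $L$-selection.
\end{lemma}

{\it Proof.} For each $u\ne0$ there is $p\in\tM$ with $\ip{u,\n(p)}>0$.
Otherwise translation by $u$ would map every $G(x)$ into itself, and hence
would map the non-empty bounded set in (b) into itself. By compactness of the
unit circle, there are a finite set $S_0\subset\tM$ and $\varepsilon>0$ with
$$
\max_{p\in S_0}\ip{a,\n(p)}\ge\varepsilon\|a\|\qquad\text{for all }a\in\RT .
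$$

For finite $S\supset S_0$, let $X_S$ consist of the $L$-Lipschitz mappings
$f:\Mc\to\RT$ such that $f(z)\in H$ whenever $(z,H)\in S$. An $L$-selection of
$\tF|_S$ takes equal values at pairs with the same $z$, so it defines a
mapping on a finite subset of $\Mc$. Extending that mapping shows that
$X_S\ne\emptyset$.

If $f\in X_S$, then $\ell_p(f(x))\le L\rho(x,z)$ for each $p=(z,H)\in S_0$.
Thus $\|f(x)\|$ has a bound that depends only on $x$. So the sets $X_S$ are
closed subsets of one product of squares, which is compact by Tychonoff's
theorem. Since $X_S\cap X_{S'}=X_{S\cup S'}$, they have a common element. It
is an $L$-selection of $G$.\bx

\section{The key theorem: elimination and a diagonal shift.}

In this section $\Mc$ is finite and $F:\Mc\to\HPL$. Define the sign vector
$\sigma(z)\in\{-1,1\}^2$ by $\sigma_j(z)=1$ if $m_j(z)\ge0$ and
$\sigma_j(z)=-1$ otherwise.

Call $(z,z')$ an {\it $i$-pair} if $\sigma_j(z)\ne\sigma_j(z')$. For such a
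pair put
$$
A=|m_j(z')|,\qquad B=|m_j(z)| .
$$
Then $A+B>0$ and $Am_j(z)+Bm_j(z')=0$, so the variable $a_j$ drops out of the
combination
$$
A\ell_z(a)+B\ell_{z'}(a)=\varphi(a_i).
$$
The affine function $\varphi$ has slope at most $A+B$ in absolute value. For
$x\in\Mc$ and $\mu\ge0$ define the closed, possibly empty, interval
$$
I_i[x,z,z':\mu]=\{t\in\R:\varphi(t)\le\mu(A\rho(x,z)+B\rho(x,z'))\}.
$$
It is symmetric in $z$ and $z'$. By \eqref{NORM},
\begin{equation}\label{WI}
a\in\Wc_F[x,z,z':\mu]\quad\Longrightarrow\quad a_i\in I_i[x,z,z':\mu].
\end{equation}

\begin{theorem}\label{T-KEY}
Suppose that the intervals $I_i[x,x',x'':\mu]$ and $I_i[y,y',y'':\mu]$ are
$\lambda\rho(x,y)$-close for $i=1,2$, all $x,y\in\Mc$, and all $i$-pairs
$(x',x'')$, $(y',y'')$. Then $F$ has a $(2\lambda+\mu)$-selection.
\end{theorem}

{\it Proof.} \underline{\sc The First Step.} We construct the mapping. Lemma
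\ref{L-1D} gives $\lambda$-Lipschitz functions $g_1,g_2$ such that
$g_i(x)\in I_i[x,z,z':\mu]$ for every $x$ and every $i$-pair $(z,z')$. Put
$g=(g_1,g_2)$ and
$$
v_z(x)=\ell_z(g(x))-\mu\rho(x,z),\qquad
d(x)=\max\big\{0,\ \max_{z}v_z(x)\big\}.
$$
These functions are $(\lambda+\mu)$-Lipschitz. For each $x$ choose a point
$z_x$ maximizing $v_z(x)$, and set
$$
f(x)=g(x)-d(x)\,\sigma(z_x).
$$

The choice of $g_i$ says precisely that $Av_z+Bv_{z'}\le0$ on $\Mc$ for every
$i$-pair $(z,z')$. Suppose that $\sigma(z)\ne\sigma(z')$. Summing over the one
or two indices $j$ with $\sigma_j(z)\ne\sigma_j(z')$, we obtain
$$
s'v_z+s\,v_{z'}\le0,\qquad\text{where}\quad
s=\sum_j|m_j(z)|,\quad s'=\sum_j|m_j(z')| .
$$
Here $s,s'\in[0,1]$ and $s+s'>0$. Consequently,
\begin{equation}\label{KEY}
v_z(x)>0\quad\Longrightarrow\quad s>0\ \text{ and }\
v_{z'}(x)\le-\frac{s'}{s}\,v_z(x).
\end{equation}
Note also that $\ip{m(z'),\sigma(z)}=1-2s'$.

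\medskip
\underline{\sc The Second Step.} We show that $f(x)\in F(x)$. We have
$$
\ell_x(f(x))=v_x(x)-d(x)\ip{m(x),\sigma(z_x)} .
$$
If $d(x)=0$ or $\sigma(z_x)=\sigma(x)$, this equals $v_x(x)-d(x)\le0$.
Otherwise apply \eqref{KEY} with $z=z_x$ and $z'=x$. Since $s\le1$, it gives
$v_x(x)\le-s'd(x)$. Hence
$$
\ell_x(f(x))\le-s'd(x)-(1-2s')d(x)=(s'-1)d(x)\le0 .
$$

\underline{\sc The Third Step.} As $g$ is $\lambda$-Lipschitz, it remains to
prove that
\begin{equation}\label{SHIFT}
\|d(x)\sigma(z_x)-d(y)\sigma(z_y)\|\le(\lambda+\mu)\rho(x,y).
\end{equation}
If $d(x)d(y)=0$ or $\sigma(z_x)=\sigma(z_y)$, the left side equals
$|d(x)-d(y)|$, and \eqref{SHIFT} holds. Otherwise take $z=z_x$ and $z'=z_y$.
Interchanging $x$ and $y$ interchanges $s$ and $s'$, so we may assume that
$s'\ge s$. Then \eqref{KEY} gives $v_{z'}(x)\le-d(x)$, whereas
$v_{z'}(y)=d(y)$. Therefore
$$
d(x)+d(y)\le v_{z'}(y)-v_{z'}(x)\le(\lambda+\mu)\rho(x,y),
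$$
which implies \eqref{SHIFT}.\bx

Now fix $\lambda\ge0$. For an $i$-pair $(z,z')$ put
$$
J_i[z,z']=I_i[z,z,z':\lambda]=\{t\in\R:\varphi(t)\le\lambda B\rho(z,z')\}.
$$

\begin{corollary}\label{C-TWO}
If $J_i[x,x']$ and $J_i[y,y']$ are $\lambda\rho(x,y)$-close for $i=1,2$ and
all $i$-pairs $(x,x')$, $(y,y')$, then $F$ has a $4\lambda$-selection.
\end{corollary}

{\it Proof.} We check the hypothesis of Theorem \ref{T-KEY} with
$\mu=2\lambda$. Given $x$ and an $i$-pair $(x',x'')$, put $r=\rho(x,x')$,
$r'=\rho(x,x'')$ and $E=Ar+Br'$. Since
$$
(Br)(Ar')=(Ar)(Br')\le E^2/4,
$$
we may order $x',x''$ so that $2Br\le E$. At any point within $\lambda r$ of a
point of $J_i[x',x'']$, we then have
$$
\varphi\le\lambda B(r+r')+\lambda(A+B)r=\lambda(E+2Br)\le2\lambda E .
$$
So every such point lies in $I_i[x,x',x'':2\lambda]$.

Order $y',y''$ in the same way with respect to $y$. Choose
$t\in J_i[x',x'']$ and $t'\in J_i[y',y'']$ with
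$$
|t-t'|\le\lambda\rho(x',y')\le
\lambda\rho(x',x)+\lambda\rho(x,y)+\lambda\rho(y,y').
$$
Move $t$ and $t'$ towards each other by at most $\lambda\rho(x,x')$ and
$\lambda\rho(y,y')$ respectively. This gives points of
$I_i[x,x',x'':2\lambda]$ and $I_i[y,y',y'':2\lambda]$ at distance at most
$\lambda\rho(x,y)$.\bx

\section{Lipschitz selection criteria: proofs.}

\subsection{Rectangular hulls and the Finiteness Principle.}

{\it Proof of Theorem \ref{T-RC}. (Necessity.)} A $\lambda$-selection $f$
satisfies $f(x)\in\Wc_F[x,x',x'':\lambda]$ for all $x,x',x''$. This gives the
converse statement.

\smallskip
{\it (Sufficiency.)} If $\Mc$ is finite, each hypothesis asserts the existence
of finitely many points of the sets $F(z)$ satisfying certain inequalities.
It remains true when all $F(z)$ are intersected with a square containing these
points. So we may assume Condition \ref{CND}(b).

Let $\HY(x)$ consist of all closed half-planes containing $F(x)$. The
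hypotheses persist when the sets are enlarged and when points are repeated or
deleted. They therefore pass to every finite restriction of $\tF$. By Lemma
\ref{L-FIN}, we may assume that $\Mc$ is finite and $F:\Mc\to\HPL$.

In view of \eqref{WI}, part (i) now follows from Theorem \ref{T-KEY}, and part
(ii) from Corollary \ref{C-TWO}. For (iii), take a $\lambda$-selection on
$\{x',x'',y',y''\}$ and extend it to a $\lambda$-Lipschitz mapping $h$ on
$\Mc$. Then $h(x)\in\Wc_F[x,x',x'':\lambda]$ and
$h(y)\in\Wc_F[y,y',y'':\lambda]$, so (i) applies with $\mu=\lambda$.\bx

\subsection{The criterion in coordinates.}

Let $F$ be given by \eqref{HP}. Suppose that $\Delta(x,x')>0$ and
$n_j(x)n_j(x')\le0$, and put $e=\sign(n_i(x)+n_i(x'))$. We claim that
$e=\pm1$ and that, for all $a\in\RT$,
\begin{equation}\label{ID}
e\,(a_i-w_i(x,x'))=\frac{\nu(x)\nu(x')}{\Delta(x,x')}
\big\{|m_j(x')|\,\ell_x(a)+|m_j(x)|\,\ell_{x'}(a)\big\}.
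\end{equation}
Indeed, both sides are affine and vanish at $w(x,x')$, so it suffices to
compare gradients. The vector $|n_j(x')|\,\n(x)+|n_j(x)|\,\n(x')$ has $j$-th
coordinate $0$, and its $i$-th coordinate $c$ satisfies $|c|=\Delta(x,x')$.
Its inner product with $\n(x)+\n(x')$ is
$$
c\,(n_i(x)+n_i(x'))=(|n_j(x)|+|n_j(x')|)\,(1+\ip{\n(x),\n(x')})>0 .
$$
Thus $c=e\,\Delta(x,x')$, which proves the claim.

We shall use the following weak form of ($\bigstar1$):
\begin{equation}\label{OPP}
\alpha(x)+\alpha(y)\le\lambda\,\nu(x)\rho(x,y)\qquad
\text{whenever }\ \n(y)=-\n(x).
\end{equation}
For opposite normals, $\ell_x+\ell_y$ is the constant
$(\alpha(x)+\alpha(y))/\nu(x)$. By \eqref{NORM}, this constant is at most
$\dist(F(x),F(y))$. So \eqref{OPP} follows either from ($\bigstar1$) or from
the inequalities $\dist(F(x),F(y))\le\lambda\rho(x,y)$.

\begin{proposition}\label{P-HP}
If $\Mc$ is finite and $F:\Mc\to\HPL$ satisfies \eqref{OPP} and
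$(\bigstar2)$, then $F$ has a $4\lambda$-selection.
\end{proposition}

{\it Proof.} Let $(x,x')$ be an $i$-pair, so that $\n(x)\ne\n(x')$. If
$\n(x')=-\n(x)$, then $A=B$, and \eqref{OPP} gives $J_i[x,x']=\R$. Otherwise
$\Delta(x,x')>0$, and by \eqref{ID}
$$
J_i[x,x']=\{t:e(t-w_i(x,x'))\le\lambda\nu(x')\delta_i(x,x')\}
\supset\{t:e(t-w_i(x,x'))\le\lambda\delta_i(x,x')\}.
$$
Two such rays with the same $e$ intersect. If $e=-1$ for $(x,x')$ and $e=1$
for $(y,y')$, then ($\bigstar2$) says exactly that the two smaller rays are
$\lambda\rho(x,y)$-close. So Corollary \ref{C-TWO} applies.\bx

{\it Proof of Theorems \ref{T-HP}{\rm(i)} and \ref{T-MAIN}{\rm(i)}.
(Necessity.)} Let $f$ be an $L$-selection of $F:\Mc\to\HPL$. By \eqref{NORM},
\begin{equation}\label{NEC}
\ell_x(f(x))\le0,\qquad \ell_{x'}(f(x))\le L\rho(x,x').
\end{equation}
For opposite normals, the sum of these inequalities gives ($\bigstar1$) with
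$\lambda=\sqrt2L$. Putting $a=f(x)$ in \eqref{ID}, we get
$e(f_i(x)-w_i(x,x'))\le\sqrt2L\,\delta_i(x,x')$. Hence, for a quadruple as in
($\bigstar2$),
$$
w_i(x,x')-w_i(y,y')\le f_i(x)-f_i(y)
+\sqrt2L\,(\delta_i(x,x')+\delta_i(y,y'))\le\sqrt2L\,D_i[x,x';y,y'].
$$
If $f$ is an $L$-selection of $G$, then $\dist(G(x),G(y))\le L\rho(x,y)$, and
the above applies to the $L$-selection $(x,H)\mapsto f(x)$ of $\tF$.

\smallskip
{\it (Sufficiency.)} For Theorem \ref{T-HP}, use Proposition \ref{P-HP}. If
$\Mc$ is infinite, combine it with Lemma \ref{L-FIN}, taking
$\HY(x)=\{F(x)\}$. For Theorem \ref{T-MAIN}, note that
$\dist(H,H')\le\dist(G(x),G(y))$ for $H\in\HY(x)$ and $H'\in\HY(y)$. So $\tF$
satisfies \eqref{OPP}, and the same two results apply.\bx

\begin{remark}\label{R-ORD}{\em
Suppose that ($\bigstar2$) is required only when $|n_j(x)|\le|n_j(x')|$ and
$|n_j(y)|\le|n_j(y')|$. For these quadruples our $D_i$ agrees with the one in
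\cite{S23}, and necessity is unaffected. Since $|m_j|$ is an increasing
function of $|n_j|$, the proof of Proposition \ref{P-HP} verifies the
hypothesis of Corollary \ref{C-TWO} for the pairs with $B\le A$. In the proof
of that corollary, order each pair so that $B\le A$. Then $2Br\le2E$, and the
argument works with $\mu=3\lambda$. Thus Theorems \ref{T-HP}(i) and
\ref{T-MAIN}(i) also hold in this form, with the constants $1/\sqrt2$ and $5$
of \cite{S23}.\rbx}
\end{remark}

\subsection{The coordinate-free criterion.}

{\it Proof of Theorems \ref{T-HP}{\rm(ii)} and \ref{T-MAIN}{\rm(ii)}.
(Necessity.)} As before, it suffices to consider an $L$-selection $f$ of
$F:\Mc\to\HPL$. We may assume that $\Df[x,x';y,y']<\infty$.

If $\rho(x,x')=0$, then $f(x)\in F(x)\cap F(x')$. Otherwise
$\Delta(x,x')>0$. Take the Euclidean unit vector $u$ with $\ip{u,\n(x)}=0$ and
$\ip{u,\n(x')}=-\Delta(x,x')$. By \eqref{NEC},
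$$
f(x)+\sqrt2L\,\frac{\rho(x,x')}{\Delta(x,x')}\,u\in F(x)\cap F(x').
$$
The same holds for $y,y'$. Since $\|f(x)-f(y)\|\le L\rho(x,y)$, we obtain
($\bigstar3$) with $\lambda=\sqrt2L$.

\smallskip
{\it (Sufficiency.)} By Lemma \ref{L-FIN}, we may assume that $\Mc$ is finite
and that $F:\Mc\to\HPL$ satisfies ($\bigstar3$). Let $\theta=\sin(\pi/16)$, so
that $48/\theta<250$. By Theorem \ref{T-RC}(iii), it is enough to find a
$(16\lambda/\theta)$-selection when $\Mc$ has at most four points.

The polar angles of the normals, taken modulo $\pi/2$, are at most four points
on a circle of length $\pi/2$. Some point of that circle is at distance at
least $\pi/16$ from all of them. So we can rotate the coordinates to have
$$
|n_1(z)|\ge\theta\quad\text{and}\quad|n_2(z)|\ge\theta\qquad
\text{for all }z\in\Mc .
$$
We work in these coordinates and in their uniform norm. Each of the old and
new norms is at most $\sqrt2$ times the other, and $\Delta$ and $\Df$ are
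unchanged. Hence ($\bigstar3$) now holds with $\sqrt2\lambda$. Its case
$x'=x$, $y'=y$ gives \eqref{OPP} with the same constant.

Take a quadruple as in ($\bigstar2$). The sets $F(x)\cap F(x')$ and
$F(y)\cap F(y')$ are non-empty. By \eqref{ID}, $a_i\ge w_i(x,x')$ on the first
and $a_i\le w_i(y,y')$ on the second. Using $\Delta\le1$ and
$\diam_\rho\{x,x',y,y'\}\le\rho(x,x')+\rho(x,y)+\rho(y,y')$, we get
\begin{align*}
w_i(x,x')-w_i(y,y')&\le\sqrt2\lambda\,\Df[x,x';y,y']\\
&\le\sqrt2\lambda\Big(\frac{2\rho(x,x')}{\Delta(x,x')}
+\frac{2\rho(y,y')}{\Delta(y,y')}+\rho(x,y)\Big)
\le\frac{2\sqrt2\lambda}{\theta}\,D_i[x,x';y,y'].
\end{align*}
Proposition \ref{P-HP} yields an $(8\sqrt2\lambda/\theta)$-selection for the
new norm. It is a $(16\lambda/\theta)$-selection for the original norm, as
required.\bx

\begin{thebibliography}{9}

\bibitem{FS18} C. Fefferman, P. Shvartsman, Sharp finiteness principles for
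Lipschitz selections, Geom. Funct. Anal. 28 (2018), 1641--1705.

\bibitem{McS} E. J. McShane, Extension of range of functions, Bull. Amer.
Math. Soc. 40 (1934), 837--842.

\bibitem{Sch} A. Schrijver, Theory of Linear and Integer Programming, Wiley,
1986.

\bibitem{S02} P. Shvartsman, Lipschitz selections of set-valued mappings and
Helly's theorem, J. Geom. Anal. 12 (2002), 289--324.

\bibitem{S20} P. Shvartsman, The core of a 2-dimensional set-valued mapping.
Existence criteria and efficient algorithms for Lipschitz selections of low
dimensional set-valued mappings, arXiv:2010.04540 (2020).

\bibitem{S22} P. Shvartsman, On the core of a low dimensional set-valued
mapping, Rev. Mat. Iberoam. 38 (2022), 1867--1900.

\bibitem{S23} P. Shvartsman, Existence criteria for Lipschitz selections of
set-valued mappings in $\RT$, arXiv:2306.14042 (2023).

\bibitem{S25} P. Shvartsman, Efficient algorithms for Lipschitz selections of
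set-valued mappings in $\RT$: long version, arXiv:2503.19094 (2025).

\end{thebibliography}

\end{document}
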